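\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\epsilon}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\WP}{\mathrm{WP}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Geodesics and strata of the earthquake metric]{Sharp estimates, geodesics and boundary strata for the earthquake metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

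\begin{abstract}
We determine Thurston's earthquake norm on Teichm\"uller space, up to a uniform factor, by a formula in Fenchel--Nielsen coordinates. This gives optimal forms of the comparison theorems of Huang, Ohshika, Pan and Papadopoulos, and shows that the left and right earthquake metrics are not bi-Lipschitz equivalent. We then answer their questions on geodesic convexity and on the boundary strata. Any two points of Teichm\"uller space are joined by a geodesic of the earthquake metric. Every boundary stratum, with its own earthquake metric, is isometrically embedded in the completion at a uniform small scale, but in general it is not so globally.

\noindent\emph{Keywords.---} earthquake metric, Thurston metric, Weil--Petersson metric, Finsler geodesics, augmented Teichm\"uller space.

\noindent\emph{AMS classification.---} 30F60, 32G15, 53C22, 53C60.
\end{abstract}

\tableofcontents

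\section{Introduction}

A left earthquake shears a hyperbolic surface along a measured lamination $\lambda$. When $\lambda$ is a simple closed curve, it is a Fenchel--Nielsen twist. Every tangent vector to Teichm\"uller space is the initial velocity $\e_\lambda$ of exactly one left earthquake \cite{Ker}, and Thurston \cite{Th} observed that $\|\e_\lambda\|_e=\ell_\lambda$ defines an asymmetric Finsler norm. Its path metric $d_e$ is the \emph{earthquake metric}.

Huang, Ohshika, Pan and Papadopoulos \cite{HOPP} began the systematic study of $d_e$. They compared it with the Thurston, Weil--Petersson and Teichm\"uller metrics, identified its completion with the augmented Teichm\"uller space $\overline{\T(S)}$, and found the leading term of the distance to the boundary. We replace their comparison inequalities with a two-sided formula. A more precise analysis of the thin part then settles the questions they raise about the completion.

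Throughout, $S$ is an oriented hyperbolic surface of finite type with $\dim\T(S)>0$. We write $L(t)=\max\{1,\log(1/t)\}$ and $t^\pm=\max\{\pm t,0\}$. The symbol $\asymp$ means equality up to a bounded factor.

\subsection{Norm comparisons}

Let $\Gamma$ be a pants decomposition, with Fenchel--Nielsen coordinates $(\ell_\alpha,\theta_\alpha)_{\alpha\in\Gamma}$ normalised so that a full left twist about $\alpha$ adds $1$ to $\theta_\alpha$. Put $L_\alpha=L(\ell_\alpha)$ and $V_\Gamma(B)=\{\ell_\alpha\le B\text{ for all }\alpha\in\Gamma\}$. For $B$ at least the Bers constant, these sets cover $\T(S)$.

\begin{theorem}[norm formula]\label{thm:norm}
On $V_\Gamma(B)$, with constants depending only on $S$ and $B$,
\begin{align*}
\|v\|_e&\asymp\sum_{\alpha\in\Gamma}\Bigl(L_\alpha|d\ell_\alpha(v)|+\ell_\alpha^2\,d\theta_\alpha(v)^++\ell_\alpha^2L_\alpha\,d\theta_\alpha(v)^-\Bigr),\\
\|v\|_{\Th}&\asymp\max_{\alpha\in\Gamma}\ \max\Bigl\{\frac{d\ell_\alpha(v)^+}{\ell_\alpha},\ \frac{d\ell_\alpha(v)^-}{\ell_\alpha L_\alpha},\ \frac{\ell_\alpha|d\theta_\alpha(v)|}{L_\alpha}\Bigr\}.
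\end{align*}
\end{theorem}

\begin{corollary}[optimal comparisons]\label{cor:table}
Let $\ell$ be the systole of $x$ and $L=L(\ell)$. The maximum of each ratio below over $v\in T_x\T(S)\setminus\{0\}$ has the indicated order, with constants depending only on $S$. The last column is the upper bound of \cite[Corollary 7.1]{HOPP}.
\[
\begin{array}{c|c|c}
\text{ratio}&\text{exact order}&\text{previous bound}\\ \hline
\|v\|_{\WP}/\|v\|_e&\ell^{-1/2}&(\ell L)^{-1}\\
\|v\|_T/\|v\|_e&\ell^{-1}&(\ell^2L)^{-1}\\
\|v\|_{\Th}/\|v\|_e&(\ell L)^{-1}&(\ell L)^{-1}\\
\|v\|_T/\|v\|_{\Th}&L&\ell^{-1}\\
\|-v\|_e/\|v\|_e&L&(\ell L)^{-1}\\
\|-v\|_{\Th}/\|v\|_{\Th}&L&\ell^{-1}
\end{array}
\]
\end{corollary}

The closest earlier results are the coarse description of the symmetrised Thurston metric in the thin part by Choi and Rafi \cite{CR}, and the length-spectrum estimates for twists in \cite{ALPS}. Li \cite{Li} recently found an additive limit at the boundary for a different, symmetric, Finsler norm.

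\subsection{Metric comparisons}

By \cite[Theorem 1.31]{HOPP}, $d_e$ and $d_{\WP}$ are quasi-isometric. We remove the additive error.

\begin{theorem}[comparison at all scales]\label{thm:metric}
There is $C=C(S)$ such that for all distinct $x,y\in\T(S)$,
\begin{gather*}
C^{-1}\min\{d_{\WP}(x,y),d_{\WP}(x,y)^2\}\le d_e(x,y)\le C\,d_{\WP}(x,y),\\
d_e(y,x)\le C\,d_e(x,y)\,L(d_e(x,y)).
\end{gather*}
As $d_e(x,y)\to0$, the square and the logarithm are both optimal.
\end{theorem}

Thus the left and right earthquake metrics are not bi-Lipschitz equivalent, which answers \cite[Question 1.36]{HOPP}. On the other hand, $d_e(x_n,y_n)\to0$ implies $d_e(y_n,x_n)\to0$, which answers \cite[Question 8.15]{SOPE}. The theorem also reproves that $d_e$ extends continuously to an asymmetric metric $\bar d_e$ on $\overline{\T(S)}$.

\begin{remark}
An orientation-reversing mapping class turns left earthquakes into right ones, so it is not an isometry of $d_e$. The description of the isometry group in \cite[Theorem 1.10]{HOPP}, which we do not use, should be read with this proviso.
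\end{remark}

\subsection{Distance to the boundary}

The first term below is \cite[Theorem 1.29]{HOPP}.

\begin{theorem}[second-order asymptotics]\label{thm:boundary}
As the systole $\ell$ of $x$ tends to $0$, the distances from $x$ to the boundary and from the boundary to $x$ are both
\[
2\ell\log\tfrac1\ell+\ell\log\log\tfrac1\ell+O(\ell).
\]
\end{theorem}

\subsection{Geodesics}

Since $d_e$ is incomplete and its completion is not locally compact, the existence of geodesics is not automatic. It is asked in \cite[Question 1.16]{HOPP}.

\begin{theorem}[geodesic convexity]\label{thm:convex}
Any two points of $\overline{\T(S)}$ are joined by a $\bar d_e$-geodesic. A geodesic with both endpoints in $\T(S)$ lies entirely in $\T(S)$.
\end{theorem}

Wolpert \cite{W87} proved the Weil--Petersson analogue using convexity of length functions. We argue instead by surgery on paths that come close to the boundary. We also obtain explicit geodesics, as requested in \cite[Questions 1.13 and 1.14]{HOPP}.

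\begin{proposition}[twist geodesics]\label{prop:twist}
There is $C=C(S)$ with the following property. If $\ell_\alpha(x)\le 1/C$ and $0\le t\le2\log(1/\ell_\alpha(x))-C$, then the left twist of $x$ along $\alpha$ by distance $t$ is a $d_e$-geodesic.
\end{proposition}

\subsection{The boundary strata}

For a multicurve $\sigma$, the stratum $\T_\sigma=\T(S\setminus\sigma)$ has its own earthquake metric $d_\sigma$, the sum of those of the components. In \cite[Question 1.26]{HOPP} it is asked whether $\bar d_e$ restricts to $d_\sigma$. For the Weil--Petersson metric the corresponding statement is true \cite{DW,W03}.

\begin{theorem}[strata]\label{thm:strata}
\leavevmode
\begin{enumerate}
\item On every stratum $\bar d_e\le d_\sigma$. There is $r=r(S)>0$ such that $\bar d_e(y,y')=d_\sigma(y,y')$ whenever $y,y'\in\T_\sigma$ and $\bar d_e(y,y')<r$. In particular, the length metric induced on $\T_\sigma$ is $d_\sigma$.
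\item There are a closed surface $S$, a separating curve $\alpha$ and points $y,y'\in\T_\alpha$ with $\bar d_e(y,y')<d_\alpha(y,y')$.
\end{enumerate}
\end{theorem}

Our example has large genus, which we do not estimate.

\begin{question}
For which surfaces are all strata isometrically embedded?
\end{question}

\subsection*{Organisation of the paper}
\begin{itemize}
\item Section~\ref{s:back} lists the results we quote.
\item Section~\ref{s:norm} proves the norm formula.
\item Section~\ref{s:comp} derives the comparisons, the distance to the boundary and the twist geodesics.
\item Section~\ref{s:transfer} compares norms at points that differ only in the coordinates of one short curve, and proves Theorem~\ref{thm:strata}(1).
\item Sections~\ref{s:convex} and~\ref{s:short} prove Theorems~\ref{thm:convex} and~\ref{thm:strata}(2).
\end{itemize}

\section{Background}\label{s:back}

We allow $S$ to be disconnected. The earthquake norm is then the sum over the components, and the Thurston norm is the maximum. Unless stated otherwise, constants $C$ depend only on $S$ and $B$, and $\eps_0$ is a sufficiently small such constant.

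\subsection{Earthquakes and duality}

Kerckhoff \cite{Ker} proved that $\lambda\mapsto\e_\lambda(x)$ is a homeomorphism from $\mathcal{ML}(S)$ to $T_x\T(S)$. His cosine formula says that $d\ell_\gamma(\e_\lambda)$ is the integral, over $\gamma\cap\lambda$, of the cosine of the angle of intersection. In particular $|d\ell_\gamma(\e_\lambda)|\le i(\lambda,\gamma)$ for every closed geodesic $\gamma$.

For $\alpha\in\Gamma$ we use the one-forms
\[
p_\alpha=d\ell_\alpha,\qquad q_\alpha=\ell_\alpha^2\,d\theta_\alpha,\qquad a_\alpha=p_\alpha/\ell_\alpha,\qquad b_\alpha=q_\alpha/\ell_\alpha .
\]
By Wolpert \cite{W83,W85}, the Weil--Petersson symplectic form is a constant multiple of
\begin{equation}\label{eq:omega}
\omega(w,v)=\sum_{\alpha\in\Gamma}\bigl(a_\alpha(w)q_\alpha(v)-b_\alpha(w)p_\alpha(v)\bigr),
\end{equation}
and $d\ell_\lambda(w)=\omega(w,\e_\lambda)$. The Thurston norm is $\|w\|_{\Th}=\max_\lambda d\log\ell_\lambda(w)$. The unit ball of $\|\cdot\|_e$ is convex \cite[Theorem 5.2]{Th}, so (see \cite{BF} and \cite[Theorem 1.8]{HOPP})
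\begin{equation}\label{eq:dual}
\|v\|_e=\max\{\omega(w,v):\|w\|_{\Th}\le1\}.
\end{equation}

\subsection{The Thurston metric}

Thurston \cite{Th} showed that three quantities coincide: the path metric $d_{\Th}$ of $\|\cdot\|_{\Th}$, the logarithm of the supremal length ratio of simple closed curves, and the logarithm of the best Lipschitz constant. It follows that
\begin{equation}\label{eq:nonsimple}
d\ell_\gamma(w)\le\|w\|_{\Th}\,\ell_\gamma\quad\text{for every closed geodesic $\gamma$, simple or not.}
\end{equation}

\subsection{Charts and the augmented space}

The augmented space $\overline{\T(S)}$ is the Weil--Petersson completion \cite{Masur,W03}. It is topologised by Fenchel--Nielsen coordinates, with $\theta_\alpha$ forgotten when $\ell_\alpha=0$. The orientation-preserving mapping class group acts on it with discrete orbits and compact quotient.

Let $B_0$ be the Bers constant. Except in Theorem~\ref{thm:norm} and Section~\ref{s:short}, we take $B=4B_0$. By the collar lemma \cite{Buser}, $|d\ell_\beta(v)|\le C\|v\|_e$ whenever $\beta$ is simple and $\ell_\beta\le B$. Hence a path of length at most $D$ can be cut into $O(1+D)$ pieces, each lying in a \emph{chart} $V_\Gamma(2B_0)$. Such a $\Gamma$ contains every curve of length at most $\eps_0$.

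If two pants decompositions contain $\alpha$, then the increments of their coordinates $\theta_\alpha$ between any two points differ by at most a universal constant. This follows from \cite[Lemma 3.5]{Minsky}.

\section{The earthquake norm in Fenchel--Nielsen coordinates}\label{s:norm}

We represent each tangent vector by an explicit variation of the metric and integrate it along geodesics.

\subsection{Model metrics}

Put $\rho_0=B/(4\sinh(B/2))$. Let $\alpha$ have length $\ell\le B$, let $r$ be the signed distance to $\alpha$, and put $\rho=\ell\sinh r$. The \emph{collar} $N_\alpha=\{|\rho|\le\rho_0\}$ lies well inside the standard collar $\{|\rho|<\ell/\sinh(\ell/2)\}$. Its metric is
\[
\frac{d\rho^2}{\rho^2+\ell^2}+(\rho^2+\ell^2)\,d\phi^2,\qquad\phi\in\R/\mathbb Z .
\]
For $\ell=0$ each half is a cusp. These coordinates are also used in \cite{MS}. A simple closed geodesic other than $\alpha$ meets $N_\alpha$ only in arcs that cross it. Removing the three half-collars or cusps from a pair of pants leaves its compact \emph{core}.

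\begin{lemma}\label{lem:core}
The cores of the pairs of pants with boundary lengths $\sqrt{s_1},\sqrt{s_2},\sqrt{s_3}$ can be identified with one fixed surface, so that the metric is smooth in $s\in[0,B^2]^3$ and the coordinates $(\rho,\phi)$ near the boundary do not depend on $s$. Here $\phi$ is measured from a seam.
\end{lemma}

\begin{proof}
Work in the hyperboloid model. Let $n_1,n_2,n_3$ be the inward unit normals of the seams of one of the two hexagons, so that $\langle n_i,n_j\rangle=-\cosh(\sqrt{s_k}/2)$. This Gram matrix is analytic in $s$ and is nondegenerate, even when some $s_k$ vanish. So the $n_i$ can be chosen analytic in $s$, as can
\[
X_k=\pm\frac{\sqrt{s_k}}{\sinh(\sqrt{s_k}/2)}\,n_i\times n_j .
\]
Near the $k$th boundary, $\rho=\langle\cdot,X_k\rangle$, and $\phi$ is the time parameter of the Killing field $X_k\times\cdot$. The cores thus form a smooth proper family over the cube, with smooth coordinates near their boundaries. Using a partition of unity, lift the coordinate vector fields of the cube so that they preserve $(\rho,\phi)$ near the boundary, and integrate.
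\end{proof}

Let $x\in V_\Gamma(B)$, and let $K$ be the union of its cores. Fix a smooth bump function $\chi(r)\ge0$ of integral $1$ whose support lies inside every collar. We vary $\ell_\alpha$ by Lemma~\ref{lem:core}, and we vary $\theta_\alpha$ by adding a multiple of $\chi\,dr$ to $d\phi$. Put $e_r=dr$ and $e_\phi=\ell_\alpha\cosh r\,d\phi$. A tangent vector $w$ is then represented by the tensor $h_w=\frac12\dot g$, where
\begin{equation}\label{eq:h}
h_w=\begin{cases}
a_\alpha(w)\sech^2r\,(e_\phi^2-e_r^2)+b_\alpha(w)\,\chi(r)\cosh r\,e_re_\phi&\text{on }N_\alpha,\\
\sum_\alpha\ell_\alpha^2\,a_\alpha(w)\,\partial g/\partial s_\alpha&\text{on }K,
\end{cases}
\end{equation}
and $h_w=0$ in the cusps. We write $\int_\gamma h$ for the arclength integral of $h$ on the unit tangent vector. For a closed geodesic, $d\ell_\gamma(w)=\int_\gamma h_w$.

The half-width of $N_\alpha$ is $L_\alpha+O(1)$, so $L_\alpha\sech^2r\le C(1+\operatorname{dist}(\cdot,K))$ on $N_\alpha$. Hence
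\begin{equation}\label{eq:weight}
|a_\alpha(w)|,|b_\alpha(w)|\le ML_\alpha\text{ for all }\alpha\ \Longrightarrow\ |h_w|+|\nabla h_w|\le CM(1+\operatorname{dist}(\cdot,K)).
\end{equation}

\subsection{Crossing a collar}

For $|c|<1$ define
\[
\Phi(\ell,c)=\log\frac{4\rho_0^2}{\ell^2(1-c^2)},\qquad j(c)=2c\artanh c-2 .
\]

\begin{lemma}\label{lem:cross}
Consider a geodesic arc crossing $N_\alpha$. Let $\ell=\ell_\alpha$, and let $c$ be the cosine of its angle with $\alpha$, signed as in the cosine formula.
\begin{enumerate}
\item Its length is at least $L_\alpha/C$ and lies between $\Phi(\ell,c)$ and $\Phi(\ell,c)+C\ell^2$. It meets $\partial N_\alpha$ within angle $C\ell$ of the normal.
\item The integral of $h_w$ along it is $a_\alpha(w)J+b_\alpha(w)c$. Here $J$ lies between $-2$ and the length of the arc, and $J=j(c)+O(\ell^2)$.
\item For the crossing arcs with two given endpoints, the numbers $\artanh c$ are $C\ell$-dense in $\R$.
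\end{enumerate}
\end{lemma}

\begin{proof}
At arclength $t$ from $\alpha$ we have $\sinh r=\sqrt{1-c^2}\sinh t$, and the unit tangent has $e_\phi=c/\cosh r$. This gives (1) and the term $b_\alpha(w)c$.

The bounds on $J$ follow from $-|e_r|\le e_\phi^2-e_r^2\le1$. With $z=\tanh r$,
\[
J=\int\frac{2c^2(1-z^2)-1}{\sqrt{1-c^2+c^2z^2}}\,dz
\]
over $|z|\le\tanh r_{\max}=1-O(\ell^2)$. A primitive is $-z\sqrt{1-c^2+c^2z^2}+c\arsinh(cz/\sqrt{1-c^2})$, so the integral over $[-1,1]$ is $j(c)$.

The angular displacement $\Delta\phi$ of the arc satisfies $\sinh(\ell\Delta\phi/2)=\tanh r_{\max}\,\sinh(\artanh c)$. For given endpoints it ranges over a coset of $\mathbb Z$, which proves (3).
\end{proof}

For $v=\e_\lambda$, let $m(v)=i(\lambda,\alpha)$, and let $\Lambda(v)$ be the length of $\lambda\cap N_\alpha$. Both are continuous in $v$. By the cosine formula and the convexity of $\Phi$ in $c$,
\begin{equation}\label{eq:Lambda}
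\|v\|_e\ge\Lambda(v)\ge m\,\Phi(\ell_\alpha,p_\alpha(v)/m)\qquad(m=m(v)>0).
\end{equation}
Let $w$ be the vector with $a_\alpha(w)=1$ and all other coordinates zero. Then $q_\alpha(v)=\omega(w,v)=\int_\lambda h_w$. So for $\ell_\alpha\le\eps_0$,
\begin{equation}\label{eq:pq}
L_\alpha|p_\alpha(v)|\le L_\alpha m(v)\le\Lambda(v),\qquad|q_\alpha(v)|\le\Lambda(v)+C\ell_\alpha^2\|v\|_e .
\end{equation}

\subsection{Dual curves}

Let $S_\alpha$ be the one-holed torus or four-holed sphere formed by the pants adjacent to $\alpha$. Let $\beta_n\subset S_\alpha$ be the Dehn twists about $\alpha$ of a curve that meets $\alpha$ minimally, in $i\in\{1,2\}$ points. For a suitable origin of $\theta_\alpha$, put $\tau=\ell_\alpha(\theta_\alpha+n)$. The formulas of \cite[\S3.3]{Buser} have the form
\[
\cosh(\ell_{\beta_n}/2)=\ell_\alpha^{-i}\bigl(A_0+A_1\cosh(i\tau/2)\bigr).
\]
Here $A_0\ge0$ and $A_1>0$ are smooth functions of the squared lengths of $\alpha$ and of the components of $\partial S_\alpha$, and $A_0=0$ if $i=1$. For $\ell_\alpha\le\eps_0$ it follows that
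\begin{gather}
\ell_{\beta_n}=i(2L_\alpha+|\tau|)+O(1),\label{eq:dual1}\\
d\ell_{\beta_n}=i\coth\tfrac{\ell_{\beta_n}}2\,\Bigl[(k\tau-2)a_\alpha+k\,b_\alpha+\sum_{\beta\subset\alpha\cup\partial S_\alpha}O(\ell_\beta^2)\,a_\beta\Bigr],\label{eq:dual2}
\end{gather}
where
\[
k=\frac{A_1\sinh(i\tau/2)}{A_0+A_1\cosh(i\tau/2)}.
\]
The function $k$ is odd in $\tau$, and for $\tau>0$ it is positive and equal to $1-O(e^{-\tau})$.

\subsection{Proof of Theorem~\ref{thm:norm}}

Put $|w|=\max_\alpha\max\{a_\alpha,-a_\alpha/L_\alpha,|b_\alpha|/L_\alpha\}$, evaluated at $w$. Its unit ball is the product of the rectangles $[-L_\alpha,1]\times[-L_\alpha,L_\alpha]$. By \eqref{eq:omega} and \eqref{eq:dual}, it suffices to show that $\|w\|_{\Th}\asymp|w|$.

\smallskip
\noindent\textsc{Upper bound.} On $K$ we have $|h_w|\le C\sum\ell_\alpha^2L_\alpha|w|\le C|w|$. On an arc of length $l$ crossing $N_\alpha$, Lemma~\ref{lem:cross} gives
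\[
\int h_w\le a_\alpha^+l+2a_\alpha^-+|b_\alpha|\le C|w|\,l .
\]
Also $d\log\ell_\alpha=a_\alpha$. So $d\ell_\gamma(w)\le C|w|\ell_\gamma$ for every simple closed geodesic $\gamma$.

\smallskip
\noindent\textsc{Lower bound.} Suppose that $|w_\nu|=1$ and $\|w_\nu\|_{\Th}\to0$ at points $x_\nu$. After applying mapping classes and passing to a subsequence, $\Gamma$ is fixed and $x_\nu$ converges to a point of $\T_\sigma$, for some possibly empty $\sigma\subset\Gamma$. We may also assume that the coordinates of $w_\nu$ outside $\sigma$ converge to a vector $w'$ tangent to $\T_\sigma$.

Off the collars of $\sigma$ the metrics converge smoothly. So do the tensors $h_{w_\nu}$, with limit $h_{w'}$, because $\ell_\alpha^2|a_\alpha|\le\ell_\alpha^2L_\alpha\to0$ for $\alpha\in\sigma$. Thus $d\ell_\gamma(w')\le0$ for all simple closed curves in $S\setminus\sigma$, and $w'=0$.

For $\alpha\in\sigma$, let $\bar a\le0$ and $\bar b$ be subsequential limits of $a_\alpha/L_\alpha$ and $b_\alpha/L_\alpha$. Since $\ell_\alpha\to0$, we can choose $n$ so that $\tau$ tends to any prescribed value. Dividing \eqref{eq:dual2} by \eqref{eq:dual1} gives $(k\tau-2)\bar a+k\bar b\le0$ for all $\tau$. Taking $\tau=0$ gives $\bar a=0$, and then $\tau=\pm1$ gives $\bar b=0$. Finally $a_\alpha(w_\nu)^+\le\|w_\nu\|_{\Th}\to0$. Hence $|w_\nu|\to0$, a contradiction.\qed

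\section{Comparisons and distance to the boundary}\label{s:comp}

\subsection{Other norms}

The Weil--Petersson and Teichm\"uller norms of $w$ are bounded by constant multiples of the $L^2$ and $L^\infty$ norms of $h_w$. So \eqref{eq:h} gives
\begin{equation}\label{eq:wp}
\|w\|_{\WP}^2\asymp\sum_\alpha\ell_\alpha(a_\alpha^2+b_\alpha^2)=\sum_\alpha\frac{p_\alpha^2+q_\alpha^2}{\ell_\alpha},\qquad\|w\|_T\le C\max_\alpha(|a_\alpha|+|b_\alpha|).
\end{equation}
The lower bound in the first estimate follows from the upper bound, from $|\omega(w,v)|\le C\|w\|_{\WP}\|v\|_{\WP}$, and from \eqref{eq:omega}. This estimate is a crude form of the expansions in \cite{Masur,W03}. With Theorem~\ref{thm:norm} it recovers the inequalities $\|v\|_e\le C\|v\|_{\WP}$ and $\|v\|_e\le C\|v\|_{\Th}$ of \cite{HOPP}.

\begin{proof}[Proof of Corollary~\ref{cor:table}]
The upper bounds follow term by term from Theorem~\ref{thm:norm} and \eqref{eq:wp}. For the lower bounds we may assume $\ell\le\eps_0$, so that a systole $\alpha$ belongs to $\Gamma$. Then
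\[
\|\e_\alpha\|_e=\ell,\quad\|-\e_\alpha\|_e\asymp\ell L,\quad\|\e_\alpha\|_{\Th}\asymp1/L,\quad\|\e_\alpha\|_{\WP}\asymp\ell^{1/2}.
\]
The complex structure gives $|d\ell_\alpha(\sqrt{-1}\,\e_\alpha)|\asymp\|\e_\alpha\|_{\WP}^2\asymp\ell$. Wolpert's inequality $|d\log\ell_\alpha|\le2\|\cdot\|_T$ \cite{W79} then gives $\|\e_\alpha\|_T\ge1/C$. This settles the first five rows. For the last, take $v=-\partial/\partial\ell_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
We have already seen that $d_e\le Cd_{\WP}$. Suppose first that $d=d_e(x,y)$ is small. A path from $x$ to $y$ of length at most $2d$ lies in one chart, and $\int(|p_\alpha|+|q_\alpha|)\le Cd$ along it for each $\alpha$. We treat each pair of coordinates separately.

If $\ell_\alpha\ge d$ throughout, this pair contributes at most $C\sqrt d$ to the Weil--Petersson length, and at most $CdL(d)$ to the length of the reversed path. Otherwise $\ell_\alpha\le Cd$ throughout. We then replace this coordinate path by one that shrinks $\ell_\alpha$ almost to $0$, adjusts $\theta_\alpha$, and restores $\ell_\alpha$. The same two bounds hold for the replacement.

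Thus $d_{\WP}(x,y)\le C\sqrt d$ and $d_e(y,x)\le CdL(d)$. For larger $d$, cutting a path into short pieces gives $d_{\WP}(x,y)\le Cd$, and both assertions follow.

For optimality, let $\ell=\ell_\alpha(x)$ be small and let $y$ be the left twist of $x$ along $\alpha$ by distance $1$. Then $d_e(x,y)\le\ell$. A path from $y$ to $x$ either leaves the chart, or leaves the region $\ell/2\le\ell_\alpha\le2\ell$, or decreases $\theta_\alpha$ by $1/\ell$ inside that region. In each case its earthquake length is at least $\ell L(\ell)/C$ and its Weil--Petersson length is at least $\sqrt\ell/C$.
\end{proof}

\subsection{Distance to and from the boundary}

The next two lemmas concern only the pants adjacent to $\alpha$. They assume that $\ell=\ell_\alpha\le\eps_0$ and that the components of $\partial S_\alpha$ have length at most $B$. \emph{Their constants depend on $B$ but not on $S$.} The first refines the construction in \cite[\S9.2]{HOPP}.

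\begin{lemma}\label{lem:pinch}
There are paths from $x$ to $\T_\alpha$ and from $\T_\alpha$ to $x$, made of left twists along curves in $S_\alpha$, of length at most $2\ell L(\ell)+\ell\log L(\ell)+C\ell$. Apart from $(\ell_\alpha,\theta_\alpha)$, they change only the twists about $\partial S_\alpha$, each by $O(\ell)$.
\end{lemma}

\begin{proof}
Choose $n$ with $\tau-\log L_\alpha\in[1,2]$. Follow $\e_{\beta_n}$ until $\tau-\log L_\alpha$ leaves $[0,3]$, then choose $n$ again, and so on.

By \eqref{eq:omega} and \eqref{eq:dual2}, $\ell_\alpha$ decreases at rate at least $i(1-O(1/L_\alpha))$. The other lengths are constant, and the twists about $\partial S_\alpha$ change at a bounded rate. The switching times cannot accumulate while $\ell_\alpha$ is bounded below, so $\ell_\alpha$ reaches $0$ in time $O(\ell)$.

By \eqref{eq:dual1}, the cost per unit decrease of $\ell_\alpha$ is at most $2L_\alpha+\log L_\alpha+C$. Integrating gives the first path. For the second, follow $-\e_{\beta_n}$ with $\tau$ near $-\log L_\alpha$ and reverse time.
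\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Lemma~\ref{lem:pinch} gives the upper bounds. For $A\ge1$ and $0<c<1$,
\[
\frac1c\Bigl(A+\log\frac1{1-c^2}\Bigr)\ge A+A(1-c)+\log\frac1{2(1-c)}\ge A+\log A .
\]
So \eqref{eq:Lambda} gives $\|v\|_e\ge(2L_\alpha+\log L_\alpha-C)|p_\alpha(v)|$ whenever $\ell_\alpha\le\eps_0$. Along a path between $x$ and the boundary, the length of some curve takes every value in $(0,\ell]$. Integrating gives the lower bounds.
\end{proof}

\subsection{Twist geodesics}

\begin{lemma}\label{lem:calib}
We have $\|v\|_e\ge q_\alpha(v)+(2L_\alpha-C)|p_\alpha(v)|$.
\end{lemma}

\begin{proof}
Let $w$ have $a_\alpha=1$, $|b_\alpha|\le2L_\alpha-C$, and all other coordinates zero. Off $N_\alpha$ we have $|h_w|\le C\ell^2\le1$. On a crossing arc, $\int h_w\le j(c)+|b_\alpha|+C\ell^2$. This is at most $\Phi(\ell,c)$, because $j(c)\le-\log(1-c^2)+2\log2$. Hence $\|w\|_{\Th}\le1$, and \eqref{eq:dual} applies.
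\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
Choose the origin of $\theta_\alpha$ at the midpoint of the segment. Put $f=\ell_\alpha^2\theta_\alpha$ and $\varphi=\ell_\alpha(L_\alpha-C/2)$, with $C$ as in Lemma~\ref{lem:calib}. Then $df=q_\alpha+2\ell_\alpha\theta_\alpha p_\alpha$, so $df\le\|\cdot\|_e$ where $|f|\le\varphi$. Also $|d\varphi|\le\|\cdot\|_e$ by \eqref{eq:pq}.

Hence $\max\{-\varphi,\min\{f,\varphi\}\}$ increases along a path by at most the length of the path, as long as the path stays in the chart and $\alpha$ stays short. This holds for any path from $x$ that is no longer than the twist segment. Along the segment itself the function increases by $t\ell_\alpha(x)$, which is its length.
\end{proof}

\section{Changing the length of a short curve}\label{s:transfer}

To study geodesics we need estimates that lose no multiplicative constant. Fix $\alpha\in\Gamma$, and let $\pi=\pi_\Gamma$ be the projection to $\T_\alpha$ that forgets $(\ell_\alpha,\theta_\alpha)$.

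\subsection{Straightening}

The following is a quantitative form of the usual shadowing argument.

\begin{lemma}\label{lem:straight}
There is a universal $\kappa_0>0$ with the following property. Let $\gamma$ be a closed piecewise smooth curve on a hyperbolic surface. Let $\kappa$ be its absolute curvature measure, with atoms at the corners. Suppose that $\kappa$ gives mass at most $\kappa_0$ to every arc of unit length and is supported in a closed set $K$.

Then $\gamma$ is homotopic to a closed geodesic $\gamma^*$. Moreover, if $|h|+|\nabla h|\le M(1+\operatorname{dist}(\cdot,K))$, then
\[
\Bigl|\int_\gamma h-\int_{\gamma^*}h\Bigr|\le CM\kappa(\gamma).
\]
\end{lemma}

\begin{proof}
Lift $\gamma$ to a curve $\gamma(t)$, $t\in\R$, in the hyperboloid, parametrised by arclength. Let $n\ne0$ be any vector fixed by the holonomy, normalised so that $\langle n,n\rangle\in\{0,\pm1\}$. The function $u=\langle\gamma,n\rangle$ is periodic, and $|u''-u|\le\sqrt{u^2+\langle n,n\rangle}\,\kappa$. Therefore
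\[
|u(t)|,\,|u'(t)|\le\tfrac12\,\delta(t)\sup\sqrt{u^2+\langle n,n\rangle},\qquad\delta(t)=\int e^{-|t-t'|}\,d\kappa(t')\le4\kappa_0 .
\]
If $\langle n,n\rangle\le0$, then $u$ never vanishes, and this is impossible for small $\kappa_0$. So the holonomy is hyperbolic with axis $n^\perp$, and $|u|+|u'|\le2\delta$.

Projection to the axis therefore has speed $1+O(\delta(t))$ and moves the unit tangent by $O(\delta(t))$. For $t'$ in the support of $\kappa$ we have $\operatorname{dist}(\gamma(t),K)\le|t-t'|$. So the difference of the two integrals is at most $CM\iint e^{-|t-t'|}(2+|t-t'|)\,d\kappa(t')\,dt$, with $t$ ranging over one period. This is at most $CM\kappa(\gamma)$.
\end{proof}

\subsection{The transfer inequality}

In the next statement $\ell_\alpha=0$ is allowed. At such a point, vectors are tangent to $\T_\alpha$, the norm is that of $S\setminus\alpha$, and $m=\Lambda=0$.

\begin{proposition}[transfer]\label{prop:transfer}
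Let $x,\tilde x$ be in $V_\Gamma(B)$ or its face $\ell_\alpha=0$, with $\pi x=\pi\tilde x$. Suppose that $\ell=\ell_\alpha(x)$ and $\tilde\ell=\ell_\alpha(\tilde x)$ are at most $\eps\le\eps_0$. Let $v$ be a vector at $x$, and put $m=m(v)$. Choose $|c|<1$ and $0\le\tilde m\le m$, with $\tilde m=0$ if $\tilde\ell=0$. Let $\tilde v$ be the vector at $\tilde x$ with
\[
d\pi(\tilde v)=d\pi(v),\qquad p_\alpha(\tilde v)=-\tilde mc,\qquad q_\alpha(\tilde v)=\tilde m\,j(c).
\]
Then
\[
\|\tilde v\|_e\le\|v\|_e-\Lambda(v)+\tilde m\,\Phi(\tilde\ell,c)+C(m-\tilde m)+C\eps L(\eps)\bigl(\eps\|v\|_e+m\bigr).
\]
\end{proposition}

\begin{proof}
By convexity of the norm it suffices to treat $\tilde m=m$ and $\tilde m=0$. By \eqref{eq:dual}, we must bound $\omega(\tilde w,\tilde v)$ for $\|\tilde w\|_{\Th}\le1$. By continuity and linearity we may assume $v=\e_\gamma$ for a simple closed geodesic $\gamma$. The case $\gamma=\alpha$ is trivial, so let $\gamma\ne\alpha$.

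Let $w$ be the vector at $x$ with $d\pi(w)=d\pi(\tilde w)$ and $a_\alpha=b_\alpha=0$. Put $h=h_w$ and $\tilde h=h_{\tilde w}$. By Theorem~\ref{thm:norm}, $\tilde h$ satisfies \eqref{eq:weight} with $M\le C$.

Lemma~\ref{lem:core} identifies the complements of $N_\alpha$ in $x$ and $\tilde x$ with one surface $\Sigma$. On $\Sigma$, the two metrics and the two tensors agree off $K$. On $K$, the metrics differ by $O(\eps^2)$ in $C^1$, and $\tilde h-h=O(\eps^2L(\eps))$. Hence $\gamma\cap\Sigma$ has curvature $O(\eps^2)$ in $\tilde x$, supported in $K$. Since $h=0$ on $N_\alpha$, formula \eqref{eq:omega} gives
\begin{equation}\label{eq:pair}
\omega(\tilde w,\tilde v)=\int_{\gamma\cap\Sigma}\tilde h+\tilde m\bigl(a_\alpha(\tilde w)j(c)+b_\alpha(\tilde w)c\bigr)+O(\eps^2L(\eps)\ell_\gamma).
\end{equation}
For any closed curve $\gamma'$ in $\tilde x$ to which Lemma~\ref{lem:straight} applies, \eqref{eq:nonsimple} gives
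\begin{equation}\label{eq:test}
\int_{\gamma'}\tilde h\le\len(\gamma')+C\kappa(\gamma').
\end{equation}
If $m=0$, we finish by taking $\gamma'=\gamma$. Assume $m>0$.

\smallskip
\noindent\textsc{Case $\tilde m=m$.} Replace each of the $m$ arcs of $\gamma\cap N_\alpha$ by a geodesic arc crossing the collar of $\tilde x$ with the same endpoints. By Lemma~\ref{lem:cross}(3), we can choose its cosine $c'$ with $\artanh c'=\artanh c+O(\tilde\ell)$.

The functions $c$, $j$ and $\Phi$ are Lipschitz in $\artanh c$. So each new arc has length $\Phi(\tilde\ell,c)+O(\eps)$, and the integral of $\tilde h$ along it is $a_\alpha(\tilde w)j(c)+b_\alpha(\tilde w)c+O(\eps L(\eps))$. The resulting closed curve $\gamma'$ need not be simple. By Lemma~\ref{lem:cross}(1) its corners have size $O(\eps)$, and they lie on $\partial K$ at a definite distance from each other along $\gamma'$. Thus
\[
\kappa(\gamma')\le C(\eps^2\ell_\gamma+\eps m),\qquad\len(\gamma')\le\ell_\gamma-\Lambda(v)+m\Phi(\tilde\ell,c)+C(\eps^2\ell_\gamma+\eps m).
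\]
Now combine \eqref{eq:pair} and \eqref{eq:test}.

\smallskip
\noindent\textsc{Case $\tilde m=0$.} At a point of $\partial N_\alpha$ in $\tilde x$, consider the geodesic loop that winds $n_0$ times around the adjacent half-collar. As $\tilde\ell\to0$ it converges to a loop around the cusp, of length $2\arsinh(n_0\rho_0/2)$, which makes the angle $\arctan(2/(n_0\rho_0))$ with the normal. Fix $n_0$ so that this angle is much smaller than $\kappa_0$.

For each of the $m$ arcs $\gamma_1$ of $\gamma\cap\Sigma$, let $\gamma'$ follow $\gamma_1$, then such a loop, then $\gamma_1$ backwards, then another such loop. Lemma~\ref{lem:straight} applies, and $\tilde h$ is bounded on the loops. So \eqref{eq:test} gives $\int_{\gamma_1}\tilde h\le(1+C\eps^2)\len(\gamma_1)+C$. Sum over the arcs and use \eqref{eq:pair}.
\end{proof}

We record three consequences.

First take $x\in\T_\alpha$. We find that lifting a path from $\T_\alpha$ to the level $\ell_\alpha=\eps$, with $\theta_\alpha$ constant, multiplies its length by at most $1+C\eps^2L(\eps)$. Letting $\eps\to0$ in each chart gives
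\begin{equation}\label{eq:upper}
\bar d_e\le d_\alpha\quad\text{on }\T_\alpha .
\end{equation}

Next take $\tilde x=\pi x$. By \eqref{eq:pq}, the terms in $m$ are at most $\Lambda/2$. So for $\ell_\alpha(x)\le\eps$,
\begin{equation}\label{eq:proj}
\|d\pi(v)\|_e\le\bigl(1+C\eps^2L(\eps)\bigr)\|v\|_e-\tfrac12\Lambda(v).
\end{equation}

Finally, comparing the metrics on $\Sigma$ shows that $\ell_\gamma(x)=(1+O(\eps^2))\ell_\gamma(\pi x)$ for all simple closed curves $\gamma$ in $S\setminus\alpha$. Since $d_\alpha\le Cd_{\Th}$, we obtain
\begin{equation}\label{eq:change}
d_\alpha(\pi_{\Gamma'}\tilde x,\pi_{\Gamma'}x)\le C\eps^2,\qquad d_\alpha(\pi_\Gamma x,\pi_{\Gamma'}x)\le C\eps^2,
\end{equation}
whenever $x,\tilde x\in V_\Gamma(B)\cap V_{\Gamma'}(B)$ have $\ell_\alpha\le\eps$ and $\pi_\Gamma x=\pi_\Gamma\tilde x$.

\subsection{Strata at small scale}

\begin{proof}[Proof of Theorem~\ref{thm:strata}(1)]
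We pinch one curve at a time. It suffices to compare the completed metrics of $S$ and of $S\setminus\alpha$ on the closure of $\T_\alpha$. One inequality is \eqref{eq:upper}, extended by continuity.

For the other, let $\bar d_e(y,y')<r$. Take paths in $\T(S)$ whose endpoints tend to $y,y'$ and whose lengths tend to $\bar d_e(y,y')$. For small $r$ they lie in one chart. Let $\ell_0$ and $M\le Cr$ be the initial and maximal values of $\ell_\alpha$ on one of them. By \eqref{eq:pq} and \eqref{eq:proj}, applying $\pi$ increases its length by at most
\[
CrM^2L(M)-\tfrac12L(M)(M-\ell_0).
\]
For small $r$ this is negative if $M\ge2\ell_0$. Otherwise it is at most $C\ell_0^2L(\ell_0)$, which tends to $0$. The projected endpoints tend to $y$ and $y'$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:waste}
Let $(x_t)_{t\in[0,1]}$ be a path in $\T(S)$ of length at most $D$, along which $\ell_\alpha\le M\le\eps_0$. Let $\ell_0,\ell_1$ be the values of $\ell_\alpha$ at its ends. Then
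\[
d_e(x_0,x_1)\le\len(x_t)-\tfrac12\!\int\!\Lambda(\dot x_t)\,dt+C\bigl(\ell_0L(\ell_0)+\ell_1L(\ell_1)+(1+D)M^2L(M)\bigr).
\]
\end{lemma}

\begin{proof}
Cut the path into $O(1+D)$ pieces lying in charts, and project each piece using \eqref{eq:proj}. Close the gaps between the projections using \eqref{eq:change}. Join $x_0$ and $x_1$ to their projections by coordinate paths, whose lengths are bounded by Theorem~\ref{thm:norm}. Then apply \eqref{eq:upper}.
\end{proof}

\section{Geodesic convexity}\label{s:convex}

We first produce geodesics in the completion, and then show that they avoid the boundary.

\subsection{Geodesics in the completion}

\begin{lemma}\label{lem:exist}
Any $x,y\in\overline{\T(S)}$ are joined by a $\bar d_e$-geodesic.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:metric} and completeness, it suffices to find a midpoint. In this proof ``close'' refers to the Weil--Petersson metric. Take constant-speed paths $x^n_t$, $t\in[0,1]$, whose endpoints tend to $x,y$ and whose lengths tend to $D=\bar d_e(x,y)$. They are equicontinuous by Theorem~\ref{thm:metric}. After passing to a subsequence, their images in the compactified moduli space converge uniformly.

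The limit at time $t$ is a discrete orbit $\mathcal O_t$. Its distinct points are more than some $r_t>0$ apart. For large $n$, let $z^n_t$ be the point of $\mathcal O_t$ closest to $x^n_t$. Then $z^n_0=x$ and $z^n_1=y$.

By equicontinuity, $t$ has a neighbourhood $U_t$ such that, for each $t'\in U_t$, the points $z^n_t$ and $z^n_{t'}$ are less than $r_t/2$ apart for large $n$. For large $n$ and $n'$, a mapping class taking $z^n_{t'}$ to $z^{n'}_{t'}$ must then take $z^n_t$ to $z^{n'}_t$. So the $\bar d_e$-distance from the earlier of these two points to the later is eventually independent of $n$. It therefore equals its limit, which is at most $|t-t'|D$.

By compactness, $[0,1]$ has a finite subdivision containing $1/2$ in which, of any two consecutive points, one lies in the neighbourhood $U$ of the other. Summing over the subdivision shows that $z^n_{1/2}$ is a midpoint for large $n$.
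\end{proof}

\subsection{Almost minimising paths do not pinch}

In the next statement, $\theta_\alpha$ refers to one fixed pants decomposition containing $\alpha$.

\begin{proposition}\label{prop:nopinch}
Given $D$, for every sufficiently small $\eps_1>0$ and every $\Theta$ there is $\eta>0$ with the following property. Let $(x_t)_{t\in[0,1]}$ be a piecewise $C^1$ path in $\T(S)$ of length at most $\min\{D,d_e(x_0,x_1)+\eta\}$. Suppose that $\ell_\alpha\le2\eps_1$ along it, that $\ell_\alpha\ge\eps_1/2$ at both ends, and that $|\theta_\alpha(x_1)-\theta_\alpha(x_0)|\le\Theta$. Then $\ell_\alpha\ge\eta$ along the whole path.
\end{proposition}

The idea is to replace $\ell_\alpha$ by $\sqrt{\ell_\alpha^2+\delta^2}$, keeping the Clairaut constant $\ell_\alpha c$ of the leaves that cross $\alpha$. This shortens those leaves, but it changes the total twist about $\alpha$. Twisting is much cheaper to the left than to the right, so the sign of this change is essential.

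\begin{proof}
Let $\eps$ be small, and put
\[
\delta=\eps^{3/2},\qquad\eta=\delta^2/4,\qquad L=L(\eps).
\]
The symbols $o$ and $O$ refer to $\eps\to0$ with $D,\eps_1,\Theta$ fixed. Write $\ell(t)$, $m(t)$, $\Lambda(t)$ for the values of $\ell_\alpha$, $m$, $\Lambda$ along the path. Suppose that $\ell$ has a minimum $\ell_*<\eta$ at time $t_*$.

\smallskip
\noindent\textsc{Step 1: a priori bounds.} Every subpath is minimising up to $\eta$. Take $\eps_1$ small in terms of $D$. For $J=[t,t']$ and $M=\max_J\ell$, Lemma~\ref{lem:waste} then gives
\begin{equation}\label{eq:eff}
\tfrac12\int_J\Lambda\le C\ell(t)L(\ell(t))+C\ell(t')L(\ell(t'))+\tfrac18ML(M)+\eta .
\end{equation}
For $\eps\le\eps'\le4\eps_1$, let $I(\eps')$ be the component of $\{\ell\le\eps'\}$ containing $t_*$. Taking $J=I(\eps')$ gives $\int_{I(\eps')}\Lambda\le C\eps'L(\eps')$.

If $t\notin I(\eps')$, take $J$ between $t$ and $t_*$. Then $M>\eps'$, and $\int_J\Lambda\ge L(M)(M-\eta)$ by \eqref{eq:pq}. So \eqref{eq:eff} gives $ML(M)\le C\ell(t)L(\ell(t))$, whence $\ell(t)\ge\eps'/C$.

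Put $I=I(\eps)$. Both ends of $I$ have $\ell=\eps$. Cut the path into charts. By \eqref{eq:pq}, summing over the sets $I(2^{k+1}\eps)\setminus I(2^k\eps)$,
\[
\int_{[0,1]\setminus I}|\dot\theta_\alpha|\le C\sum_{k\ge0}\frac{2^k\eps L}{(2^k\eps)^2}+CD=O(L/\eps).
\]
Changes of chart contribute $O(1)$ to $\theta_\alpha$. Using the hypothesis on $\Theta$, and \eqref{eq:pq} again, we get
\begin{equation}\label{eq:apriori}
\text{increment of $\theta_\alpha$ over $I$}=O(L/\eps),\qquad\int_Im=O(\eps).
\end{equation}

\smallskip
\noindent\textsc{Step 2: the competitor.} For $t\in I$, let $\hat\ell(t)$ be the maximum of $\ell$ between $t$ and $t_*$. This Lipschitz function decreases from $\eps$ to $\ell_*$ and then increases to $\eps$. For almost every $t$, either $\hat\ell'=0$, or $\hat\ell=\ell$ and $\hat\ell'=\ell'$. Put
\[
\tilde\ell=\sqrt{\hat\ell^2+\delta^2},\qquad u=\hat\ell/\tilde\ell .
\]
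Where $\hat\ell'=0$, put $\tilde m=0$. Elsewhere put
\[
c=|\ell'|/m,\qquad\hat c=\max\{c,\tfrac45\},\qquad\tilde m=|\hat\ell'|/\hat c\le m,\qquad\tilde c=u\hat c .
\]
Then
\begin{equation}\label{eq:clairaut}
|\tilde\ell'|=\tilde m\tilde c,\qquad\tilde\ell^2(1-\tilde c^2)=\hat\ell^2(1-\hat c^2)+\delta^2 .
\end{equation}
In each chart define $\tilde x_t$ by
\[
\pi\tilde x_t=\pi x_t,\qquad\ell_\alpha(\tilde x_t)=\tilde\ell(t),\qquad\tfrac d{dt}\theta_\alpha(\tilde x_t)=\tilde m\,j(\tilde c)/\tilde\ell^2 ,
\]
starting with the same $\theta_\alpha$ as $x_t$. At a change of chart, correct the projection by lifting a short path in $\T_\alpha$. By \eqref{eq:change} this costs $O(\eps^2)$.

\smallskip
\noindent\textsc{Step 3: its length.} Proposition~\ref{prop:transfer}, with $2\eps$ in place of $\eps$, applies to $\dot x_t$ and $\dot{\tilde x}_t$. By \eqref{eq:apriori} its last term integrates to $O(\eps^2L)=o(\delta)$. Where $\tilde m=0$, the remaining terms satisfy $-\Lambda+Cm\le0$ by \eqref{eq:pq}.

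Elsewhere $0\le\Phi(\ell,\hat c)-\Phi(\ell,c)\le5(\hat c-c)$ and $\tilde m(\hat c-c)\le m-\tilde m$. Since $\Phi(\ell,c)$ is large, \eqref{eq:Lambda} gives
\[
\Lambda\ge m\Phi(\ell,c)\ge\tilde m\Phi(\ell,\hat c)+C(m-\tilde m).
\]
By \eqref{eq:clairaut}, the speed therefore drops by at least
\[
\tilde m\bigl(\Phi(\hat\ell,\hat c)-\Phi(\tilde\ell,\tilde c)\bigr)\ge|\hat\ell'|\log\Bigl(1+\frac{25\delta^2}{9\hat\ell^2}\Bigr).
\]
Now $\int_0^\infty\log(1+A^2/\ell^2)\,d\ell=\pi A$ and $\ell_*\ll\delta\ll\eps$. Adding the two sides of $t_*$, we obtain
\begin{equation}\label{eq:gain}
\len(\tilde x_t)\le\len(x_t|_I)-\bigl(\tfrac{10}3\pi-o(1)\bigr)\delta .
\end{equation}

\smallskip
\noindent\textsc{Step 4: its twist.} Let $\Delta=\int_I\tilde m\,j(\tilde c)\tilde\ell^{-2}\,dt$. Since $j\ge-2$ and $\tilde m\le\frac54|\hat\ell'|$,
\[
\Delta\ge-2\cdot\frac52\int_0^\infty\frac{d\ell}{\ell^2+\delta^2}=-\frac{5\pi}{2\delta}.
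\]
For an upper bound, put $\psi(\ell)=\arsinh(\ell/\delta)/\sqrt{\ell^2+\delta^2}$. Since $\hat c\le1$ and $\artanh u=\arsinh(\hat\ell/\delta)$,
\[
\frac{\tilde m\,j(\tilde c)}{\tilde\ell^2}=\frac{2|\hat\ell'|}{\tilde\ell^2}\Bigl(u\artanh(u\hat c)-\frac1{\hat c}\Bigr)\le\frac{2|\hat\ell'|}{\tilde\ell^2}(u\artanh u-1)=-2|\hat\ell'|\,\psi'(\hat\ell).
\]
Hence $\Delta\le4\psi(\ell_*)\le4\ell_*/\delta^2\le1$.

At time $t_*$, insert $n$ full twists about $\alpha$, and move the rest of the competitor by the corresponding isometry. Choose $n$ so that its final $\theta_\alpha$ is within $O(1)$ of that of the original path. By \eqref{eq:apriori},
\[
-O(L/\eps)\le n\le\frac{5\pi}{2\delta}+O(L/\eps).
\]
Here $\tilde\ell(t_*)^2=(1+o(1))\delta^2$. If $n\ge0$, the twists cost $n\tilde\ell(t_*)^2\le(\frac52\pi+o(1))\delta$. If $n<0$, Theorem~\ref{thm:norm} shows that they cost $O(\delta^2L^2/\eps)=o(\delta)$.

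It remains to join the ends of the competitor to those of $x_t|_I$. This changes $\ell_\alpha$ by $O(\eps^2)$ and $\theta_\alpha$ by $O(1)$, at a cost $O(\eps^2L)=o(\delta)$.

By \eqref{eq:gain}, we have shortened the original path by $(\frac56\pi-o(1))\delta$. This exceeds $\eta$ for small $\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Existence is Lemma~\ref{lem:exist}. Suppose that a geodesic with ends in $\T(S)$, of length less than $D$, contains a point with $\ell_\alpha=0$. Choose $\eps_1$ as in Proposition~\ref{prop:nopinch}, smaller than the values of $\ell_\alpha$ at the two ends. There is a subsegment through that point on which $\ell_\alpha\le\eps_1$, with equality at both of its ends.

Subdivide this subsegment finely, move the subdivision points slightly into $\T(S)$, and join consecutive points by almost minimising paths. We obtain paths that converge uniformly to the subsegment, with lengths tending to its length. Their endpoints converge to points where $\ell_\alpha>0$, so $\theta_\alpha$ stays bounded there. The minimum of $\ell_\alpha$ along them tends to $0$. This contradicts Proposition~\ref{prop:nopinch}.
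\end{proof}

\section{A shortcut off a stratum}\label{s:short}

We now prove Theorem~\ref{thm:strata}(2). If a curve has a very wide collar on one side, then paths of bounded length move the ideal points on its other side almost monotonically. We use this constraint to bound the length of a curve $\zeta$ from below on the stratum. Opening the node $\alpha$ allows $\zeta$ to become slightly shorter, and this saves length when we twist many times about $\zeta$.

\subsection{Monotonicity behind a wide collar}

\begin{lemma}\label{lem:O}
For every $R$ there is a compact hyperbolic surface $O$ with a single geodesic boundary component, of length $1$, on which every nonperipheral closed geodesic has length at least $R$.
\end{lemma}

\begin{proof}
By residual finiteness there is a closed hyperbolic surface $X$ of systole at least $10(R+1)$. Remove a closed disc of radius $\varrho\le1$. Let $O$ be the convex core of the complete hyperbolic metric on the complement. By the Schwarz lemma, this metric dominates that of $X$.

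A closed curve of $X$-length less than $R$ lies in an embedded disc that is either disjoint from the removed disc or concentric with it. So it is trivial or peripheral. The boundary length is continuous in $\varrho$, tends to $0$ with $\varrho$, and is at least $2\pi\sinh1$ when $\varrho=1$. Choose $\varrho$ so that it equals $1$.
\end{proof}

Let $\beta$ bound a subsurface $O$ of a connected surface $Y$. Normalise the universal cover of a point of $\T(Y)$ as follows. A chosen lift of $\beta$ is the imaginary axis, $O$ lies to its left, and the attracting fixed point of a chosen nonperipheral element of $\pi_1(O)$ is $-1$. Each fixed point of a hyperbolic element on the right side then defines a smooth function $\xi:\T(Y)\to(0,\infty)$, which we call a \emph{position}.

The next lemma is an approximate form of the monotonicity behind right-veering maps \cite{HKM}.

\begin{lemma}\label{lem:mono}
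Consider a path in $\T(Y)$ of length at most $D$, starting at a point where $O$ is as in Lemma~\ref{lem:O}. Along it $|\ell_\beta-1|\le\eta$, and every position satisfies
\[
\arctan\sqrt{\xi(x_{t'})}\ge\arctan\sqrt{\xi(x_t)}-\eta\qquad(t\le t').
\]
Here $\eta$ depends only on $D$ and $R$, and tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
All constants in this proof are universal. Let $\e_{\lambda_t}$ be the velocity of the path, and let $R_t$ be the length of the shortest nonperipheral closed geodesic in $O$.

Suppose that $R_t\ge10$ and $\frac12\le\ell_\beta\le2$. By the collar lemma, the injectivity radius at points of $O$ is bounded below. A leaf crossing a short segment in $O$ therefore spends a definite length in an embedded ball around it. So $i(\lambda_t,\nu)\le C\ell_\nu\ell_{\lambda_t}$ for every closed geodesic $\nu\subset O$, and $R_t\ge Re^{-CD}$ as long as these conditions hold.

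An essential arc in $O$ of length $l$ gives a nonperipheral figure-eight curve of length at most $2l+2\ell_\beta$. Hence $i(\lambda_t,\beta)\le C\ell_{\lambda_t}/R_t$. For large $R$ the two conditions therefore persist, and
\[
\int i(\lambda_t,\beta)\,dt\le CDe^{CD}/R .
\]
This controls $\ell_\beta$. It remains to show that
\begin{equation}\label{eq:mono}
d\log\xi(\e_\lambda)\ge-C\,\frac{1+\xi}{\sqrt\xi}\,i(\lambda,\beta).
\end{equation}

By continuity we may take $\lambda$ to be a simple closed curve. The derivative of a cross-ratio of fixed points is the sum of the contributions of the lifts of $\lambda$ \cite{W83}. The imaginary axis, if it is a lift, contributes $1$. A lift with endpoints $s<t$ moves the boundary by the vector field
\[
V(z)=\frac{(z-s)(t-z)}{t-s}\ \text{ on }(s,t),\qquad V=0\ \text{ elsewhere}.
\]
It contributes $(V(\xi)-V(0))/\xi+V(-1)-V(0)$. This is nonnegative unless $s<0<t$.

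If $s<0<t$, the lift crosses the axis at height $H=\sqrt{|s|t}$. Since $V\ge0$ and $V(0)\le H/2$, its contribution is at least $-H(1+\xi)/(2\xi)$. Since $V$ dominates the quadratic that defines it, the contribution is also at least $-(1+\xi)/(t-s)\ge-(1+\xi)/(2H)$. It is thus at least
\[
-\frac{1+\xi}{2\sqrt\xi}\,\min\Bigl\{\frac H{\sqrt\xi},\frac{\sqrt\xi}H\Bigr\}.
\]
For each point of $\lambda\cap\beta$ the heights form a geometric progression of ratio $e^{\ell_\beta}$. Summing proves \eqref{eq:mono}.
\end{proof}

\subsection{The configuration}

Let $W$ be glued from the following pieces along the curves with the same names:
\begin{itemize}
\item a four-holed sphere $P$ bounded by $\beta_0,\gamma_1,\alpha,\gamma_2$;
\item for $i=1,2$, a pair of pants $Z_i$ bounded by $\beta_i,\gamma_i,\zeta$;
\item a one-holed torus bounded by $\alpha$.
\end{itemize}
Attach a copy $O_i$ of the surface of Lemma~\ref{lem:O} along each of $\beta_0,\beta_1,\beta_2$. This gives a closed surface $S$ depending on $R$. Let $Y$ be the component of $S\setminus\alpha$ that contains $P$.

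Each $\beta_i$ defines positions on its adjacent piece. A lift of another boundary curve of that piece cuts off an interval of $(0,\infty)$, which we call its \emph{gap}. We orient boundary elements so that the left endpoint of the gap is attracting.

\subsubsection*{The pants $Z_i$} Let $(\zeta_i^-,\zeta_i^+)$ be the gap of $\zeta$ reached by a seam from $\beta_i$. By \cite[Lemma 3.1]{Mirz}, its logarithmic width is
\begin{equation}\label{eq:gap}
\log\frac{\zeta_i^+}{\zeta_i^-}=\log\frac{\cosh\frac{\ell_{\gamma_i}}2+\cosh\frac{\ell_{\beta_i}+\ell_\zeta}2}{\cosh\frac{\ell_{\gamma_i}}2+\cosh\frac{\ell_{\beta_i}-\ell_\zeta}2}.
\end{equation}
This is strictly increasing in $\ell_\zeta$ and strictly decreasing in $\ell_{\gamma_i}$. Exchanging $\zeta$ and $\gamma_i$ gives the width of the neighbouring gap of $\gamma_i$. The logarithmic midpoints of the two gaps are $\ell_{\beta_i}/2$ apart.

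\subsubsection*{The sphere $P$} Draw $P$ as a disc bounded by $\beta_0$, with holes $\gamma_1,\alpha,\gamma_2$ in a row. Straight arcs from a point of $\beta_0$ to the holes determine three gaps, in increasing order. They also determine boundary elements $G_1,G,G_2$ with $G_1GG_2(t)=e^{-\ell_{\beta_0}}t$.

Let $\xi_1$ be the right endpoint of the gap of $G_1$, and let $\xi_4$ be the left endpoint of the gap of $G_2$. Put
\[
\xi_2=G\xi_4,\qquad\xi_3=G^{-1}\xi_1,\qquad\xi_5=e^{\ell_{\beta_0}}\xi_1 .
\]
The point $\xi_2$ is reached by the arc that passes between $\gamma_1$ and $\alpha$ and continues behind $\alpha$ to $\gamma_2$. The point $\xi_3$ is reached by the mirror-image arc to $\gamma_1$. Thus $\xi_1<\dots<\xi_5$, and the fixed points of $G$ lie in $(\xi_2,\xi_3)$.

The segment from $\gamma_1$ to $\alpha$ misses the arcs to $\xi_1$ and $\xi_3$. The segment from $\alpha$ to $\gamma_2$ misses the arcs to $\xi_2$ and $\xi_4$.

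\begin{lemma}\label{lem:trace}
Put $g_i=\xi_{i+1}-\xi_i$ and $\Omega=\exp\frac12(\ell_{\beta_0}+\ell_{\gamma_1}+\ell_{\gamma_2})$. For all $\ell_\alpha\ge0$,
\begin{equation}\label{eq:trace}
2\cosh\frac{\ell_\alpha}2=\frac{g_2g_4}{\Omega\,g_1g_3}-\Omega\,\frac{\xi_4-\xi_1}{g_4}.
\end{equation}
For fixed $\ell_{\beta_0}$, the right side increases with $\xi_1$ and $\xi_3$, and decreases with $\xi_2$, $\xi_4$ and $\Omega$.
\end{lemma}

\begin{proof}
A M\"obius map satisfies $f'(s)f'(t)=\bigl(\frac{f(s)-f(t)}{s-t}\bigr)^2$. Apply this to $G_1^{-1}$, which fixes $\xi_1$ with derivative $e^{-\ell_{\gamma_1}}$ and sends $e^{-\ell_{\beta_0}}\xi_4$ to $\xi_2$. Also $G_2^{-1}$ fixes $\xi_4$ with derivative $e^{\ell_{\gamma_2}}$. The chain rule then gives $G'(\xi_4)=A^2$, where $A=\Omega g_1/g_4$.

Represent $G$ by a matrix of determinant one whose affine denominator $Q$ has $Q(\xi_4)=1/A$. From $G\xi_4-G\xi_3=g_1$ we get $Q(\xi_3)=Ag_3/g_1$. The trace is
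\[
\frac1{Q(\xi_4)}+Q(G\xi_4)=A+Q(\xi_2)=A\,\frac{g_1+g_2+g_3}{g_1}-\frac{g_2}{Ag_3}.
\]
Since $G$ sends $\xi_3$ to the left of its fixed points, its pole lies between them and $\xi_3$. So $Q$ is negative at the fixed points, and the trace is $-2\cosh(\ell_\alpha/2)$. This proves \eqref{eq:trace}. The monotonicity holds term by term.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strata}(2)}

Fix a small $\eps>0$ and a hyperbolic structure on $W$ with
\[
\ell_{\beta_i}=1,\qquad\ell_\alpha=\ell_{\gamma_1}=\ell_{\gamma_2}=\ell_\zeta=\eps .
\]
Attach the $O_i$ with twists chosen so that the positions do not depend on $R$. Call the resulting point $z\in\T(S)$. Twists along curves in $W$ have lengths, and effects on positions, that are independent of $R$.

\smallskip
\noindent\textsc{Step 1: a path through $z$.} Let $\lambda$ be the following simple closed curve. It starts with an essential arc in the one-holed torus and crosses $\alpha$. It follows the segment from $\alpha$ to $\gamma_1$ in $P$ and the seam from $\gamma_1$ to $\zeta$ in $Z_1$. It then follows the essential arc from $\zeta$ to itself in $Z_2$, and returns parallel to itself. Define $\mu$ in the same way with the indices $1$ and $2$ exchanged.

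Apply $k$ Dehn twists to $\lambda$ about each of $\alpha,\gamma_1,\zeta$. Choose their directions so that, for large $k$, the left twist along the resulting curve $\lambda_k$ lengthens $\alpha$ and shortens $\gamma_1$ and $\zeta$. Likewise obtain $\mu_k$ from $\mu$, so that its left twist shortens $\alpha$ and lengthens $\gamma_2$ and $\zeta$. Let $x_k$ be the right twist of $z$ along $\lambda_k$ by distance $\eps/2$. Let $x'_k$ be the left twist of $z$ along $\mu_k$ by distance $\eps/2$.

As $k\to\infty$, the arcs of these geodesics in each piece converge to finitely many spiralling leaves. A compact segment in the interior of a piece meets only finitely many of their lifts. So the holonomy of each piece, together with the adjacent $O_i$, converges to the result of shearing along these leaves; compare \cite{BKS}.

Suppose that leaves of total weight $\eps$ spiral towards the right endpoint of a gap. A left shear along them composes the boundary element with translations of total length $\eps$ towards that endpoint, which is its repelling fixed point. So it shortens the boundary curve by $\eps$. For leaves spiralling towards the left endpoint, it lengthens the curve by $\eps$. In both cases the endpoint stays fixed provided that no leaf separates it from the axis.

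By the disjointness of the arcs noted above, as $k\to\infty$:
\begin{itemize}
\item $\ell_\alpha$ tends to $0$ at both $x_k$ and $x'_k$, while $\ell_{\gamma_i}$ and $\ell_\zeta$ tend to $\eps$ or $2\eps$;
\item the positions $\xi_1,\xi_3,\zeta_1^+,\zeta_2^+$ of $x_k$ tend to those of $z$;
\item the positions $\xi_2,\xi_4,\zeta_1^-,\zeta_2^-$ of $x'_k$ tend to those of $z$.
\end{itemize}
The structures on $P$ and on the torus converge, so Lemma~\ref{lem:pinch} applies with a bound $B$ independent of $k$ and $R$. It gives a path from a point $y_k\in\T_\alpha$ to $x_k$, and a path from $x'_k$ to a point $y'_k\in\T_\alpha$. The three statements above also hold for $y_k$ and $y'_k$.

Let $y'_{k,n}$ be obtained from $y'_k$ by $n$ full left twists about $\zeta$. These twists do not change the positions we have named. We can travel from $y_k$ to $z$, perform the $n$ twists there, and continue along the image of the path from $z$ to $y'_k$. Hence
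\begin{equation}\label{eq:ambient}
\bar d_e(y_k,y'_{k,n})\le n\eps^2+C_k,
\end{equation}
where $C_k$ is independent of $n$ and $R$.

\smallskip
\noindent\textsc{Step 2: on the stratum, $\zeta$ stays longer.} Consider a path in $\T(Y)$ of length at most $D$ between the $Y$-components of $y_k$ and $y'_{k,n}$. By Lemma~\ref{lem:mono}, every point of it satisfies
\begin{gather*}
\ell_{\beta_i}=1,\qquad\xi_1\ge\xi_1(z),\quad\xi_3\ge\xi_3(z),\quad\xi_2\le\xi_2(z),\quad\xi_4\le\xi_4(z),\\
\zeta_i^+\ge\zeta_i^+(z),\qquad\zeta_i^-\le\zeta_i^-(z),
\end{gather*}
up to errors that are as small as we wish if we take first $k$ large, and then $R$ large in terms of $D$ and $k$.

The left side of \eqref{eq:trace} equals $2$ on this path, whereas it equals $2\cosh(\eps/2)>2$ at $z$. By the monotonicity in Lemma~\ref{lem:trace}, $\Omega$ must exceed $\Omega(z)$ by a definite amount. So at each point of the path $\max_i\ell_{\gamma_i}\ge\eps+c_1$, where $c_1>0$ depends only on the structure chosen on $W$.

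For the index $i$ that attains this maximum, the gap of $\zeta$ in $Z_i$ is at least as wide as at $z$, up to the small error. By \eqref{eq:gap}, there is therefore a constant $\eps'>\eps$, depending only on the structure on $W$, such that
\[
\ell_\zeta\ge\eps'\quad\text{along the whole path.}
\]

We also need upper bounds. At $y_k$, $z$ and $y'_k$, both gaps in $Z_i$ have logarithmic width $O(\eps)$. By Step 1, each of their four endpoints thus moves by $O(\eps)$, on the logarithmic scale, between $y_k$ and $y'_k$. By Lemma~\ref{lem:mono}, both gaps have width $O(\eps)$ along the whole path. Applying \eqref{eq:gap} to the gap of the longer of $\zeta$ and $\gamma_i$ shows that $\ell_\zeta$ and $\ell_{\gamma_i}$ are $O(\eps)$. These implied constants are universal.

\smallskip
\noindent\textsc{Step 3: conclusion.} If $\eps$ was chosen small enough, Lemma~\ref{lem:calib} applies to $\zeta$ along the whole path, with $B=2$. It gives $\|v\|_e\ge\ell_\zeta^2\,d\theta_\zeta(v)$. After enlarging $C_k$, the coordinate $\theta_\zeta$ increases by at least $n-C_k$ along the path. So its length is at least $\eps'^2(n-C_k)$.

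Fix $k$ large enough for Step 2. Choose $n$ so that
\[
\eps'^2(n-C_k)>D:=n\eps^2+C_k+1,
\]
and then choose $R$ large in terms of $D$ and $k$. No path in $\T(Y)$ of length at most $D$ joins the two points. With \eqref{eq:ambient}, this gives
\[
d_\alpha(y_k,y'_{k,n})\ge D\ge\bar d_e(y_k,y'_{k,n})+1 .\qed
\]

\end{document}
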